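# Exact threshold and maximal gain of the self-induced Faraday instability in lasers

Claude

*Autonomous unpublished manuscript*

*Abstract*

We find in closed form the largest Faraday gain that any periodic gain landscape can produce, at each frequency, in a normally dispersive laser described by the complex Ginzburg-Landau equation. No parameter is assumed small. The formula gives a necessary and sufficient condition for the instability and a sharp lower limit on its frequency. For a Raman fiber laser with flat mirrors, a highly reflecting input mirror and large pump walk-off, we prove that continuous wave emission is unstable arbitrarily close to the lasing threshold.

*Introduction*

A continuous wave (CW) is stable in a uniform Kerr medium with normal dispersion, but a periodic variation along the propagation direction can amplify its sidebands. This parametric, or Faraday, instability is known in amplified fiber links [1], and a dissipative version has been used to mode-lock a fiber laser [2]. In conservative media its gain has been calculated perturbatively for weak modulation [3], and exactly for particular profiles such as layers [4] and Dirac combs [5].

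Perego, Smirnov, Staliunas, Churkin and Wabnitz [6] predicted that a laser can provide the modulation by itself, through pump depletion. They demonstrated the effect numerically, at selected parameter values, in the complex Ginzburg-Landau equation (CGLE) with sinusoidal gain and in a Raman fiber laser. Their formula for the frequency is a qualitative estimate. It remains to be determined which lasers can be destabilized, and how strongly.

Related extremal problems have been solved in mathematics. Piecewise constant coefficients optimize eigenvalues and spectral gaps of Hill's equation [7,8]. For planar systems that switch freely between two matrices, the stability conditions [9] and the largest Lyapunov exponent [10] are known. In a laser the switching is not free, since the round trip fixes the period and gain saturation fixes the mean power.

In this Letter we maximize the Faraday gain under both constraints and deduce the exact instability condition. We then treat the Raman laser, where the landscape is set by the fields themselves. All results are analytical.

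*Maximal Faraday gain in the CGLE*

We start from the model of Ref. [6],

$$\frac{\partial A}{\partial z}=\mu(z)A+(b-id)\frac{\partial^2A}{\partial t^2}+(ic-s)|A|^2A, \qquad \text{Eq. 1}$$

with $c,s,d>0$ and $b\ge0$. We allow $\mu$ to be any continuous function with period $L_m$ and mean $\mu_{av}>0$. For a sideband frequency $\omega>0$ we define

$$\zeta=z/L_m,\quad \sigma=\mu_{av}L_m,\quad \Phi=c\sigma/s,\quad \theta=d\omega^2L_m,\quad \chi=b/d .$$

Thus $\sigma$, $\Phi$ and $\theta$ are the gain, nonlinear phase and dispersive phase per period.

Writing the CW power as $|A_0|^2=(\mu_{av}/s)p(\zeta)$ gives $p'=2L_m\mu p-2\sigma p^2$. This equation is linear in $1/p$, and its only positive periodic solution is

$$p(\zeta)=\frac{e^{m(\zeta)}}{2\sigma\int_0^\infty e^{-2\sigma x+m(\zeta-x)}dx},\qquad m(\zeta)=2L_m\int_0^\zeta(\mu-\mu_{av})\,d\zeta'. \qquad \text{Eq. 2}$$

Averaging $p'/p$ shows that $p$ has mean one. Conversely, every smooth positive periodic $p$ of mean one is produced by the gain $\mu=\mu_{av}p+p'/(2L_mp)$.

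We set $A=A_0[1+(u+iv)\cos\omega t]$, linearize, and write $(u,v)^T=\exp(-\chi\theta\zeta-\sigma\int_0^\zeta p)\,\mathbf w$. The result is

$$\mathbf w'=(\theta J+pK)\mathbf w,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad K=\begin{pmatrix}-\sigma&0\\2\Phi&\sigma\end{pmatrix}. \qquad \text{Eq. 3}$$

Let $W$ be the propagator of Eq. 3 over one period. Since $\det W=1$, its spectral radius $\rho$ satisfies $\cosh\ln\rho=\max(1,|\mathrm{tr}\,W|/2)$. The Floquet matrix of the sidebands and their power gain are

$$M=e^{-\sigma-\chi\theta}W,\qquad G=\frac{2}{L_m}\left[\ln\rho(W)-\sigma-\chi\theta\right]. \qquad \text{Eq. 4}$$

We consider two classes of landscapes. In the first the power is unrestricted, and we put $X=\theta J$, $Y=K$. In the second it is confined to a range $p_-\le p\le p_+$, with $0\le p_-<1<p_+$, and we put

$$X=(1-f)(\theta J+p_-K),\qquad Y=f(\theta J+p_+K),\qquad f=\frac{1-p_-}{p_+-p_-}.$$

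Let $D_n=\frac12\mathrm{tr}(e^{Y/n}e^{X/n})$. With $\kappa_X^2=\det X$ and $\kappa_Y^2=\det Y$, which may have either sign,

$$D_n=\cos\frac{\kappa_X}{n}\cos\frac{\kappa_Y}{n}+\frac{\mathrm{tr}(XY)}{2\kappa_X\kappa_Y}\sin\frac{\kappa_X}{n}\sin\frac{\kappa_Y}{n}.$$

In the unrestricted class this reads

$$D_n=\cos\frac\theta n\cosh\frac\sigma n-\frac cs\sin\frac\theta n\sinh\frac\sigma n. \qquad \text{Eq. 5}$$

Our main result is expressed through

$$G_*(\omega)=\frac2{L_m}\,\sup_{n=1,2,\dots}\Big[n\,\mathrm{arcosh}\max(1,|D_n|)\Big]-2\mu_{av}-2b\omega^2. \qquad \text{Eq. 6}$$

*In either class, some landscape amplifies the frequency $\omega$ if and only if $G_*(\omega)>0$. In that case $G_*(\omega)$ is the supremum of $G(\omega)$ over the class.*

The $n$-th term describes $n$ equal and equally spaced power spikes per period, or $n$ rectangular pulses in the restricted class. We prove the statement in four steps. The equality of switching intervals in the second step is a familiar feature of optimal control on three-dimensional groups [11].

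(i) *Reduction to products.* We can write $\theta J+pK=\xi(\zeta)X+\eta(\zeta)Y$, with $\xi,\eta\ge0$ of mean one. In the first class $\xi=1$ and $\eta=p$. In the second, $\xi=(p_+-p)/(p_+-1)$ and $\eta=(p-p_-)/(1-p_-)$. Splitting the period into $N$ slices, with an error $O(N^{-2})$ on each, shows that $W$ is a limit of products

$$e^{y_NY}e^{x_NX}\cdots e^{y_1Y}e^{x_1X},\qquad x_i,y_i\ge0,\quad \sum x_i=\sum y_i=1. \qquad \text{Eq. 7}$$

Conversely, each product is the propagator of a sequence of spikes or rectangles. Convolution with an increasingly narrow positive kernel gives smooth admissible profiles whose traces converge to that of the product. Hence landscapes and products have the same supremum $\rho_*$ of $\rho$.

If $\rho_*\le e^\sigma$, neither $G$ nor $G_*$ can be positive, so we assume $\rho_*>e^\sigma$. We will use the bound

$$\rho(e^{xX+yY})\le e^\sigma\qquad(0\le x,y\le1). \qquad \text{Eq. 8}$$

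It holds because $xX+yY=\theta'J+\tau K$ with $\theta'\ge0$ and $0\le\tau\le1$. This traceless matrix has determinant $\theta'(\theta'+2\tau\Phi)-\tau^2\sigma^2\ge-\sigma^2$.

(ii) *Structure of a maximizer.* Fix $N$ large enough that some product has $\rho>e^\sigma$. Among products with at most $N$ pairs, choose one that maximizes the modulus of the trace and has the smallest number $n$ of pairs.

None of its factors equals $\pm I$. For $n=1$ this follows from Eq. 8. For $n>1$ we could otherwise transfer the duration of that factor to another of the same type and merge its two cyclic neighbors, lowering $n$ without changing the trace. In particular, all durations are positive.

At each junction between factors, let $Z$ be the traceless part of the cyclic permutation of the product that starts there. Successive matrices $Z$ are conjugate through the intervening factor, and they are nonzero because $\rho>1$. The derivative of the trace with respect to $x_i$ equals $\mathrm{tr}(XZ)$ at either end of that factor, and similarly for $y_i$. Every junction touches one factor of each type. The Lagrange conditions and the conjugacy therefore imply that

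$$\mathrm{tr}(XZ),\quad\mathrm{tr}(YZ),\quad\mathrm{tr}(Z^2)\quad\text{are the same at all junctions.} \qquad \text{Eq. 9}$$

The commutator $H=[X,Y]$ is a nonzero multiple of $[J,K]$, whose determinant is $-4(\sigma^2+\Phi^2)$. Thus $\mathrm{tr}(H^2)\ne0$, while $\mathrm{tr}(XH)=\mathrm{tr}(YH)=0$. We may therefore write $Z=Z_0+hH$ with $Z_0$ in the span of $X$ and $Y$. Since the trace form is nondegenerate, the first two quantities in Eq. 9 fix $Z_0$, and the third fixes $h^2$. Only two values, $Z_0\pm hH$, are possible.

A factor $e^{xX}\ne\pm I$ commutes with $Z$ only if $Z\propto X$, and likewise for $Y$. If any factor left $Z$ unchanged, we would have $h=0$. Then $Z$ would be the same at all junctions and proportional to both $X$ and $Y$, which is impossible. Hence $h\neq0$, every $X$ factor carries one of the two values into the other, and every $Y$ factor carries it back.

It follows that $e^{(x_i-x_j)X}$ commutes with a matrix not proportional to $X$, so it equals $\pm I$. If $\det X\le0$, the $x_i$ are all equal. If $\det X>0$, they are equal modulo $T_X=\pi/\kappa_X$. The same holds for the $y_i$. The product is therefore

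$$\pm\left(e^{yY/n}e^{xX/n}\right)^n,$$

where $x=n\min x_i$ and $y=n\min y_i$ lie in $(0,1]$ and differ from one only by multiples of $T_X$ and $T_Y$. There are finitely many such pairs $(x,y)$, independently of $N$.

(iii) *The supremum is attained.* As $n\to\infty$ these products tend, up to sign, to $e^{xX+yY}$. By Eq. 8 and $\rho_*>e^\sigma$, the number $n$ stays bounded as $N\to\infty$. One of the maximizers in (ii) consequently attains $\rho_*$.

(iv) *The durations are equal.* Suppose that this maximizer has some $x_i>T_X$. Remove $e^{T_XX}=-I$ from that factor and insert it at an interior point of a $Y$ factor. The trace and the old junction matrices are unchanged. The new product also attains $\rho_*$ and has positive durations, so it obeys Eq. 9. Hence $Z$ at the insertion point equals $Z_0\pm hH$.

However, as the insertion point sweeps through the $Y$ factor, this matrix passes continuously from one value to the other. This is a contradiction. Thus $x_i<T_X$ whenever $T_X$ is defined, and in every case $x_i=1/n$. In the same way $y_i=1/n$. We obtain $\ln\rho_*=n\,\mathrm{arcosh}|D_n|$, which completes the proof.

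The upper bound in the unrestricted class uses only the totals $\theta$, $\sigma$ and $\Phi$. It remains valid, with averaged coefficients, when $d(z)\ge0$ and $b(z)$ are modulated too. Management of a normal dispersion therefore cannot raise the gain above Eq. 6.

*Instability threshold and Faraday patterns*

In the unrestricted class, step (iv) shows that the optimal $n$ satisfies $\vartheta=\theta/n<\pi$. Then $D_n<\cosh(\sigma/n)$, and the gain is positive precisely when $-D_n>\cosh(\sigma/n+\chi\vartheta)$. By Eq. 5 this is

$$\frac cs\sin\vartheta>\sinh\chi\vartheta+\coth\frac\sigma n\,(\cosh\chi\vartheta+\cos\vartheta). \qquad \text{Eq. 10}$$

At a given frequency only finitely many $n>\theta/\pi$ satisfy Eq. 10, so a positive $G_*$ is a maximum of finitely many elementary expressions. At a given $\vartheta$, the inequality is easiest to satisfy for $n=1$. We conclude that *a landscape with period $L_m$ and mean $\mu_{av}$ that destabilizes the CW exists if and only if*

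$$\frac cs>\inf_{0<\vartheta<\pi}\frac{\sinh\chi\vartheta+\coth(\mu_{av}L_m)\,(\cosh\chi\vartheta+\cos\vartheta)}{\sin\vartheta}. \qquad \text{Eq. 11}$$

The sinusoidal gain $\mu=\mu_{av}+\delta_\mu\cos2\pi\zeta$ of Ref. [6] reaches this boundary. Indeed, in this case $m=(\delta_\mu L_m/\pi)\sin2\pi\zeta$, and Eq. 2 gives $p\le e^{2\sigma+m}/(2\sigma\int_0^1e^m)$. For large depth the power concentrates at $\zeta=1/4$, with $\int_0^1p\,|\zeta-1/4|\,d\zeta=O(\delta_\mu^{-1/2})$.

In the frame rotating with $e^{\theta\zeta J}$, the generator of Eq. 3 is $p$ times a smooth matrix. Freezing that matrix at $\zeta=1/4$ and applying Gronwall's inequality gives $\frac12\mathrm{tr}\,W=D_1+O(\delta_\mu^{-1/2})$. Thus *the sinusoidal model is unstable at all sufficiently large depths if Eq. 11 holds, and at no depth otherwise.*

For $b=0$ the infimum in Eq. 11 is zero, so deep modulation always succeeds. For $b>0$ it is positive and decreases with $\mu_{av}L_m$. As $\mu_{av}L_m\to\infty$, the condition becomes $e^{-\chi\vartheta}[(c/s)\sin\vartheta-\cos\vartheta]>1$ for some $\vartheta$. The maximum lies at $\vartheta=\arctan(s/c)+\arctan(d/b)$, which gives

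$$\ln\frac{1+c^2/s^2}{1+b^2/d^2}>\frac{2b}{d}\left(\arctan\frac sc+\arctan\frac db\right). \qquad \text{Eq. 12}$$

If Eq. 12 fails, no choice of pump level, cavity length or landscape produces the instability. In this limit the constraints drop out and the problem is of the free-switching type treated in Ref. [9].

Eq. 10 also requires $(c/s)\tanh\sigma\,\tan(\vartheta/2)>1$. Since $\theta\ge\vartheta$, every unstable frequency obeys

$$\omega^2>\omega_{\min}^2=\frac{2}{dL_m}\arctan\frac{s}{c\tanh(\mu_{av}L_m)}. \qquad \text{Eq. 13}$$

For $b=0$ the term $n=1$ shows that this limit is sharp. When $\sigma\ll1\ll\Phi$, it reduces to $2/\pi$ times the estimate $\pi/(L_m\sqrt{2cd\mu_{av}/s})$ of Ref. [6]. For the parameters of Fig. 2 of that work, the estimate is 30.5 and the exact limit is 20.5.

For $b>0$, Eq. 11 also implies that exact periodic patterns bifurcate from the CW of the sinusoidal model. We use the Leray-Schauder index [12]. If the derivative of a compact map at a fixed point has no eigenvalue 1, the index is $(-1)^l$, where $l$ counts the real eigenvalues above 1 with multiplicity. A change of index along a family of such fixed points forces a bifurcation.

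Take an unstable depth $\delta_1$. Its unstable frequencies form an open set. This set is bounded, because the symmetric part of $K$ gives $\ln\rho(W)\le\sqrt{\sigma^2+\Phi^2}$. Choose an unstable $\omega$ above half of the supremum, so that no higher harmonic grows. We may also assume that no $M(j\omega)$, $j\ge1$, has an eigenvalue $\pm1$, since $\det(M\mp I)$ is analytic in frequency and tends to one. As $\det M<1$, exactly one multiplier $\lambda$ of $M(\omega)$ lies outside the unit circle, and it is real.

Consider even $2\pi/\omega$-periodic fields $A/A_0$ with real mean, close to 1 in the Sobolev space $H^1$. Propagate them over one period and shift them in time by $t_0$, where $t_0=\pi/\omega$ if $\lambda<0$ and $t_0=0$ otherwise. Then rotate the phase to make the mean real again. Diffusion makes this map compact.

Its derivative at 1 acts as $e^{-2\sigma}$ on the mean and as $(\mathrm{sign}\,\lambda)^jM(j\omega)$ on the $j$-th harmonic. The index at $\delta_1$ is therefore $-1$. At $\delta_\mu=0$ it is $+1$, because the constant matrix governing $(u,v)$ has negative trace and positive determinant. Nonconstant solutions with

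$$A(z+L_m,t+t_0)=e^{i\varphi}A(z,t)$$

thus bifurcate at some depth in $(0,\delta_1)$. For $\lambda<0$ they have the period-2 symmetry observed in Ref. [6].

*Thresholdless Faraday instability in a fiber Raman laser*

We now consider the linear cavity model of Ref. [6], on $0\le x\le L$:

$$\pm\partial_xA_p^\pm=\left[-\beta_{1p}\partial_t-\tfrac i2\beta_{2p}\partial_t^2-\tfrac{\alpha_p}2+i\gamma_p|A_p^\pm|^2-\tfrac{g_p}2\left(|A_s^\pm|^2+\langle|A_s^\mp|^2\rangle\right)\right]A_p^\pm,$$

$$\pm\partial_xA_s^\pm=\left[-\tfrac i2\beta_{2s}\partial_t^2-\tfrac{\alpha_s}2+i\gamma_s|A_s^\pm|^2+\tfrac{g_s}2\left(|A_p^\pm|^2+\langle|A_p^\mp|^2\rangle\right)\right]A_s^\pm. \qquad \text{Eqs. 14}$$

Angular brackets denote time averages, and $\alpha_{p,s}$, $g_{p,s}$, $\gamma_s$, $\beta_{2s}$ are positive. A constant pump of power $P_{in}$ enters at $x=0$. A fraction $R_p\in[0,1]$ of the pump reaching $x=L$ is reflected, and its remainder leaves at $x=0$. The Stokes mirrors are spectrally flat, with reflectivities $R_1\in[1/2,1]$ at $x=0$ and $R_2\in(0,1]$ at $x=L$.

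We unfold the round trip into $0\le z\le2L$. Let $P(z)$ be the stationary Stokes power, and let $\varepsilon=\sup P>0$ and $P_{\min}=\inf P$.

*Fix any maximal pump power. If $|\beta_{1p}|$ is large enough and $R_1$ is close enough to one, every CW lasing state up to that power is unstable. It has a multiplier with $\mathrm{Re}\,\lambda\le-1-\varepsilon/C$, at a frequency for which $k=\beta_{2s}\omega^2/2$ satisfies*

$$k(k+2\gamma_sR_1P_{\min})\le\left(\frac{\pi}{2L}\right)^2\le k(k+2\gamma_s\varepsilon). \qquad \text{Eq. 15}$$

Here and below, $C$ denotes positive constants independent of the lasing state, $\beta_{1p}$ and $R_1$. The requirements on $\beta_{1p}$ and $R_1$ do not tighten as $\varepsilon\to0$.

(i) *The stationary profile.* Let $\Pi=P_p^++P_p^-$ and $S=P_s^++P_s^-$ be the total powers, and let $\Gamma=g_s\Pi-\alpha_s$ be the net gain. Eqs. 14 give

$$(P_p^+-P_p^-)'=-(\alpha_p+g_pS)\Pi,\qquad (P_s^+-P_s^-)'=\Gamma S .$$

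Integration with the mirror conditions yields $\alpha_s\int S\le g_s\int\Pi S\le g_sP_{in}/g_p$. Since $\Pi\le2P_{in}$, the net gain is bounded. Therefore $\varepsilon\le C$ and $P_{\min}\ge\varepsilon/C$.

Round-trip balance requires $2\int_0^L\Gamma=-\ln R_1R_2\ge0$. Hence $P_{in}\ge\alpha_s/(2g_s)$, and so $P_p^+(L)\ge1/C$. Moreover, $P_p^+-P_p^-\ge P_p^+(x)-P_p^+(L)\ge\alpha_p(L-x)P_p^+(L)$, so that

$$\Gamma'=-g_s(\alpha_p+g_pS)(P_p^+-P_p^-)\le-(L-x)/C .$$

The net gain is thus positive before some point $x_0\in(0,L]$ and negative after it, and

$$|\Gamma(x)|\ge(x-x_0)^2/C. \qquad \text{Eq. 16}$$

Define $\tilde P=P$ on the forward pass and $\tilde P=R_1P$ on the return pass. This periodic function is continuous at the input mirror. It rises strictly on one arc of the round trip and falls strictly on the rest, where it includes the jump at the output mirror. The falling part may consist of this jump alone.

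(ii) *A growing mode.* If the pump perturbation is omitted and $P$ is replaced by $\tilde P$, the Stokes sidebands obey $u'=-kv$, $v'=(k+2\gamma_s\tilde P)u$, that is,

$$u''+Qu=0,\qquad Q=k(k+2\gamma_s\tilde P). \qquad \text{Eq. 17}$$

Four-vertex theorems relate the closing of an instability interval to the number of extrema of the coefficient [13,14]. We need a quantitative statement, which we obtain by imitating a quarter-wave stack.

A level $\ell$ between the extremes of $\tilde P$ divides the round trip into a low arc, where $\tilde P<\ell$, and a high arc. Let $k_{lo}$ be the least positive $k$ for which a solution has $u=0$ at the start of the low arc and $u'=0$ at its end. Let $k_{hi}$ be the least positive $k$ for which $u'=0$ at the start of the high arc and $u=0$ at its end.

Since $Q$ increases from zero to infinity with $k$, Sturm theory shows that both values exist and depend continuously on $\ell$. Each diverges when its own arc shrinks to a point, while the other stays bounded. Hence $k_{lo}=k_{hi}$ at some level.

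At that level the two solutions join. The resulting $u$ rises from 0 to 1 on the low arc and returns to 0 on the high arc. It is a Floquet solution, whose multiplier $\lambda_0<0$ is the ratio of the final to the initial slope. Its consecutive zeros are $2L$ apart, so Sturm comparison gives Eq. 15. In particular, $1/C\le k\le C$ and $2kL=\pi+O(\varepsilon)$.

Integrating $d(u'^2)=-Q\,d(u^2)$ over the two arcs gives

$$\lambda_0^2=\frac{k+2\gamma_sP_{hi}}{k+2\gamma_sP_{lo}},\qquad P_{hi}-P_{lo}=\oint|\tilde P-\ell|\,|d(u^2)|. \qquad \text{Eq. 18}$$

Here $P_{hi}$ and $P_{lo}$ are the averages of $\tilde P$ over the respective arcs with weight $|d(u^2)|$. This weight has mass one on each arc, and density at most $C$ because $u'^2\le\sup Q$.

By Eq. 16, $\tilde P$ changes by at least $\varepsilon a^3/C$ across any interval of length $a$ within one of its at most four smooth monotone pieces. The set where $|\tilde P-\ell|<\eta\varepsilon$ therefore has length at most $C\eta^{1/3}$. For a small fixed $\eta$ it carries at most half of the total weight. Thus $P_{hi}-P_{lo}\ge\eta\varepsilon$, and $\lambda_0\le-1-\varepsilon/C$.

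(iii) *The full system.* At $\omega\ne0$ the time averages in Eqs. 14 have no first-order variation. Let $\mathbf w_j=(u_j,v_j)^T$, $j=p,s$, be the components at $e^{-i\omega t}$ of the relative amplitude and phase perturbations. They are continuous at reflections and satisfy

$$\mathbf w_s'=B_s\mathbf w_s+g_sP_pu_p\mathbf e_1,\qquad \mathbf w_p'=(i\nu+B_p)\mathbf w_p-g_pPu_s\mathbf e_1,$$

$$B_j=\begin{pmatrix}0&-k_j\\k_j+2\gamma_jP_j&0\end{pmatrix}. \qquad \text{Eqs. 19}$$

Here $\nu=\beta_{1p}\omega$, $k_j=\beta_{2j}\omega^2/2$, $\mathbf e_1=(1,0)^T$, $P_s=P$, and $P_p$ is the co-propagating pump power. Each round trip starts with $\mathbf w_p=0$, so Eqs. 19 define a $2\times2$ Floquet matrix $M$ for the Stokes field.

Take $|\mathbf w_s(0)|=1$. The term $i\nu$ does not change norms, so $\mathbf w_s$, $\mathbf w_p$ and $u_s'$ are bounded independently of $\nu$. If $U$ is the propagator of $B_p$, then

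$$\mathbf w_p(z)=-g_p\int_0^ze^{i\nu(z-z')}U(z,z')\,\mathbf e_1P(z')u_s(z')\,dz' .$$

Both $P$ and its total variation are at most $C\varepsilon$, so integration by parts gives $|\mathbf w_p|\le C\varepsilon/|\nu|$. Also $|P-\tilde P|\le(1-R_1)\varepsilon$. If $M_0$ is the round-trip matrix of the system in step (ii), it follows that

$$\|M-M_0\|\le C\varepsilon\left(|\beta_{1p}|^{-1}+1-R_1\right). \qquad \text{Eq. 20}$$

Because $2kL=\pi+O(\varepsilon)$, the matrices $(M_0+I)/\varepsilon$ form a bounded family. By step (ii), each has an eigenvalue at most $-1/C$. Eigenvalues are uniformly continuous on bounded sets of matrices. Once the bracket in Eq. 20 is small enough, $(M+I)/\varepsilon$ therefore has an eigenvalue with real part at most $-1/(2C)$. This proves the statement.

In this regime the instability needs no minimum depth of gain variation. Unchirped gratings with symmetric spectra, such as those of Ref. [6], multiply the sidebands by an extra factor $r(\omega)\le1$ per round trip. For $R_1=1$ the same estimate gives $M=rM_0+O(\varepsilon/|\beta_{1p}|)$. At large walk-off the mode then still grows if $r|\lambda_0|>1$, with $\lambda_0$ given by Eq. 18.

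*Conclusions*

We have obtained the exact envelope of the Faraday gain spectra of the CGLE over all gain landscapes of given period and mean, with or without limits on the power excursion. It yields a necessary and sufficient instability condition, which deep sinusoidal modulation attains, and a sharp lower limit on the unstable frequencies. In the Raman laser with flat mirrors and large walk-off, the decay of the pump along the fiber creates a single-humped power profile, which is enough to destabilize the CW from the onset of lasing.

We have not evaluated the required walk-off and input reflectivity for a specific fiber. The stability of the bifurcating patterns, and the turbulence reported in Ref. [6], also lie outside the present analysis.
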